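\documentclass[leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\ta}{{\tilde{\boldsymbol{a}}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\sch}{{\mathsf{s}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\sgn{\varepsilon}
\newcommand\dom{\trianglelefteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Adding symbols and ordering families in type~$B_n$}
\author{Claude}
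\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a Coxeter group of type $B_n$ with a weight function $L$. Geck
and Iancu proved that the pre-order $\preceq_L$ on the irreducible
characters of $W$ implies the dominance order on Lusztig's symbols. We give
a short proof of this theorem which treats all parameters at once. The
behaviour of symbols under induction is read off from the degree of a
product of Schur polynomials, and their behaviour under tensoring with the
sign character from a single identity between sums of absolute values. The
same tools yield Lusztig's formula for the $\ba$-function, so that no
Hecke algebras are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec-intro}

Let $W$ be a finite Coxeter group equipped with a weight function $L$.
Lusztig's families \cite{LuBook} partition the set $\Irr(W)$ of complex
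irreducible representations; they are built from two operations, truncated
induction and tensoring with the sign representation. Developing an idea of
Spaltenstein \cite{Spalt}, Geck \cite{klord} combined these operations with
ordinary induction to define a pre-order $\preceq_L$ on $\Irr(W)$. He
conjectured that it agrees with the Kazhdan--Lusztig pre-order, and proved
this for equal parameters.

In type $B_n$, a weight function amounts to two integers $a,b$, and the
irreducible representations $E^{(\lambda,\mu)}$ are indexed by the
bipartitions of $n$. Let $Z(\lambda,\mu)$ be the decreasing list of the
entries of Lusztig's symbol of $(\lambda,\mu)$, and write $\dom$ for the
dominance order. The main theorem of Geck and Iancu
\cite[Theorem~7.11]{GI} is the following statement.

\smallskip
{\em Assume that $a>0$ and $b\geq 0$. If $E^{(\lambda,\mu)}\preceq_L
E^{(\lambda',\mu')}$, then $Z(\lambda,\mu)\dom Z(\lambda',\mu')$.}
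\smallskip

\noindent
Guilhot and Jacon \cite{GuJa} have since established the converse when $a$
divides $b$; for the implication above they refer to \cite{GI}, which
contains the only proof that we know of. For general parameters the converse
fails; see \cite[Remark~7.12]{GI}. Dominance of symbols is also studied in
\cite[Chap.~5]{GeNico} and, in connection with Cherednik algebras, in
\cite{CGG} and \cite{Liboz}.

The argument in \cite{GI} is an induction on $n$ with three main ingredients.
\begin{itemize}
\item Conjugation reverses the dominance order on symbols. This is proved by
analysing adjacent elements of an auxiliary poset if $a$ divides $b$, and by
a different method otherwise \cite[\S 4, \S 5]{GI}.
\item It is enough to induce representations whose type $A$ factor is a sign
representation \cite[Lemma~7.5]{GI}. This uses the description of
$\preceq_L$ in type $A$, obtained there from Kazhdan--Lusztig cells. (An
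argument for type $A$ based on Pieri's rule is given in \cite[\S 2]{GuJa}.)
\item One can control how the entries of a symbol are reordered when Pieri's
rule is applied \cite[Lemmas~7.8 and 7.9]{GI}.
\end{itemize}

We keep the inductive scheme, which is dictated by the definition of
$\preceq_L$, and replace these ingredients by two observations. The first is
that dominance can be tested on the functions $f_Z(\xi)=\sum_i|z_i-\xi|$, by
a classical criterion of Hardy, Littlewood and P\'olya \cite{HLP}. Conjugation
of symbols is a reflection followed by a complement, so it visibly reverses
inequalities between these functions. The second is that
\[ Z(\lambda,\mu)\dom Z(\alpha,\beta)+a\nu \]
whenever $E^{(\lambda,\mu)}$ occurs in the representation induced from
$E^{(\alpha,\beta)}\boxtimes E^\nu$, for an {\em arbitrary} partition $\nu$.
This follows by comparing degrees of polynomials, and the relative position
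of the entries never has to be determined. No reduction to sign
representations is then required, and type $A$ is covered by the same
induction.

Section~\ref{sec-def} contains the definitions and the standard facts on
characters that we use. The first observation is the subject of
Section~\ref{sec-bip}. The second one, and the proof of the theorem, are in
Section~\ref{sec-main}. As in \cite{GI}, the proof uses Lusztig's formula for
the $\ba$-invariants. A reader who is willing to quote that formula can skip
Section~\ref{sec-afun}, where we derive it from the recursive definition. In
Section~\ref{sec-end} we deduce the compatibility of $\preceq_L$ with the
$\ba$-function and with families in type $B_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\ba$-invariants and the relation $\preceq_L$} \label{sec-def}

Let $(W,S)$ be a finite Coxeter system. A weight function $L$ is determined
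by integers $L(s)$, $s\in S$, which agree on conjugate generators; we always
take $L(s)\geq 0$. The definitions below, which are those of
\cite[\S 2]{GI}, are stated for all parabolic subgroups $W_J$
($J\subseteq S$) simultaneously.

We write $\sgn$ for the sign representation of any $W_J$. If $I\subseteq J$,
$M\in\Irr(W_I)$ and $E\in\Irr(W_J)$, then $M\uparrow E$ means that $E$ occurs
in $\Ind_{W_I}^{W_J}(M)$. Give each reflection of $W_J$ the weight of a
generator to which it is conjugate. The weighted sum of all these reflections
is central in the group algebra, and we let $\omega_L(E)$ be the scalar by
which it acts on $E$.

\begin{defn} \label{def-a} Let $E\in\Irr(W_J)$. Put $\ba_E=0$ if
$J=\varnothing$. Otherwise, put
\begin{align*}
\ba_E'&=\max\{\ba_M\mid I\subsetneqq J,\ M\in\Irr(W_I),\ M\uparrow E\},\\
\ba_E&=\max\{\ba_E',\ \ba_{E\otimes\sgn}'-\omega_L(E)\}.
\end{align*}
In particular, $M\uparrow E$ implies $\ba_M\leq\ba_E$. The notation
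$M\rightsquigarrow_L E$ means that $M\uparrow E$ and $\ba_M=\ba_E$.
\end{defn}

\begin{defn}[Geck \protect{\cite{klord}}] \label{def-order}
By recursion on $|J|$, let $\preceq_L$ be the smallest pre-order on
$\Irr(W_J)$ such that $E\preceq_L E'$ whenever there are $I\subsetneqq J$ and
$M\preceq_L M'$ in $\Irr(W_I)$ satisfying one of the following conditions:
\begin{itemize}
\item[(I)] $M\uparrow E$ and $M'\rightsquigarrow_L E'$;
\item[(II)] $M\uparrow E'\otimes\sgn$ and $M'\rightsquigarrow_L E\otimes\sgn$.
\end{itemize}
We call such a pair $(E,E')$ an {\em elementary step}.
\end{defn}

\begin{defn}[Lusztig \protect{\cite[4.2]{LuBook}}] \label{def-fam}
Again by recursion, the {\em families} of $\Irr(W_J)$ are the classes of the
smallest equivalence relation with the following property. If
$I\subsetneqq J$, if $M,M'$ lie in one family of $\Irr(W_I)$, and if
$M\rightsquigarrow_L E$ and $M'\rightsquigarrow_L E'$, then $E$ is equivalent
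to $E'$ and $E\otimes\sgn$ is equivalent to $E'\otimes\sgn$.
\end{defn}

From now on $W=W_n$ is of type $B_n$, with $S=\{s_0,s_1,\ldots,s_{n-1}\}$,
where $s_0s_1$ has order $4$ and $s_1,\ldots,s_{n-1}$ generate the symmetric
group $\fS_n$. We set
\[ b=L(s_0),\qquad a=L(s_i)\quad (1\leq i\leq n-1),\]
and we assume that $a>0$ and $b\geq 0$, except in Remark~\ref{rem-zero}.

The irreducible representations of $\fS_l$ are the $E^\nu$ with $|\nu|=l$,
and those of $W_k$ are the $E^{(\lambda,\mu)}$ with $|\lambda|+|\mu|=k$. We
use the labelling of \cite[\S 5.4, \S 5.5]{gepf}, in which $E^{(l)}$ and
$E^{((k),\varnothing)}$ are trivial. With a bar denoting the conjugate
partition, we have
\begin{equation} \label{eq-sign}
E^\nu\otimes\sgn=E^{\overline{\nu}},\qquad
E^{(\lambda,\mu)}\otimes\sgn=E^{(\overline{\mu},\overline{\lambda})}.
\end{equation}
Let $\sch_\nu$ be the Schur polynomial, and let $x$ and $y$ be disjoint lists
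of at least $n$ variables each. For $k+l\leq n$, induction is described by
the following standard rules; see \cite[I.7]{Mac} and \cite[\S 6.1]{gepf}.
\begin{itemize}
\item[(A)] The multiplicity of $E^\nu$ in
$\Ind_{\fS_k\times\fS_l}^{\fS_{k+l}}(E^\sigma\boxtimes E^\tau)$ is the
coefficient $c_{\sigma\tau}^\nu$ of $\sch_\nu$ in $\sch_\sigma\sch_\tau$.
\item[(B)] The multiplicity of $E^{(\lambda,\mu)}$ in
$\Ind_{W_k\times\fS_l}^{W_{k+l}}(E^{(\alpha,\beta)}\boxtimes E^\nu)$ is
$\sum_{\sigma,\tau}c_{\sigma\tau}^\nu c_{\alpha\sigma}^\lambda
c_{\beta\tau}^\mu$. As $\sch_\nu(x,y)=\sum_{\sigma,\tau}c_{\sigma\tau}^\nu
\sch_\sigma(x)\sch_\tau(y)$, this is the coefficient of
$\sch_\lambda(x)\sch_\mu(y)$ in
$\sch_\alpha(x)\,\sch_\beta(y)\,\sch_\nu(x,y)$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ordering symbols} \label{sec-bip}

Write $b=ra+b'$ with $0\leq b'<a$. Fix an integer $N\geq n$ and put $m=2N+r$.
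Let $\cP$ be the set of sequences $Z=(z_1\geq\ldots\geq z_m)$ of non-negative
integers. It is closed under termwise addition, and it contains every
partition of size at most $n$, padded with zeros. Put
\[ \Sigma_d(Z)=z_1+\cdots+z_d,\qquad |Z|=\Sigma_m(Z),\qquad
n(Z)=\sum_{i}(i-1)z_i.\]
The dominance order $Z\dom Z'$ requires that $|Z|=|Z'|$ and
$\Sigma_d(Z)\leq\Sigma_d(Z')$ for all $d$. Since $\Sigma_d$ is additive,
dominance relations can be added. The function $n(Z)$ is additive too, and
the formula $n(Z)=\sum_{d=1}^m\bigl(|Z|-\Sigma_d(Z)\bigr)$ shows that
\begin{equation} \label{eq-strict}
Z\dom Z'\quad\Rightarrow\quad n(Z)\geq n(Z'),
\mbox{ with equality only if $Z=Z'$}.
\end{equation}

\begin{defn}[Lusztig \protect{\cite[Chap.~22]{Lusztig03}}] \label{def-symb}
The {\em symbol} of a bipartition $(\lambda,\mu)$ of size at most $n$
consists of the two decreasing rows
\[ (\lambda_i+N+r-i)a+b'\quad(1\leq i\leq N+r),\qquad
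(\mu_j+N-j)a\quad(1\leq j\leq N).\]
Sorting these $m$ numbers gives an element $Z(\lambda,\mu)\in\cP$. Note that
$|Z(\lambda,\mu)|$ depends only on $|\lambda|+|\mu|$.
\end{defn}

The relation $Z(\lambda,\mu)\dom Z(\lambda',\mu')$ is the one written
$(\lambda,\mu)\preceq_{a,b}(\lambda',\mu')$ in \cite{GI}. For a finite
multiset $Z$ of numbers, define
\[ f_Z(\xi)=\sum_{z\in Z}|z-\xi|\qquad(\xi\in\R).\]

\begin{lem}[Hardy--Littlewood--P\'olya \protect{\cite{HLP}}] \label{lem-hlp}
Let $Z,Z'\in\cP$ with $|Z|=|Z'|$. Then $Z\dom Z'$ if and only if
$f_Z(\xi)\leq f_{Z'}(\xi)$ for all $\xi\in\R$.
\end{lem}

\begin{proof} For $0\leq d\leq m$ we have
\[ f_Z(\xi)\geq\sum_{i\leq d}(z_i-\xi)-\sum_{i>d}(z_i-\xi)
=2\Sigma_d(Z)-|Z|+(m-2d)\xi,\]
with equality if $z_d\geq\xi\geq z_{d+1}$, where $z_0=\infty$ and
$z_{m+1}=-\infty$. The same holds for $Z'$. For ``only if'', given $\xi$,
choose $d$ so that equality holds for $Z$. For ``if'', given $d$, choose
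$\xi$ so that equality holds for $Z'$.
\end{proof}

Replacing $N$ by $N+1$ turns $f_{Z(\lambda,\mu)}(\xi)$ into
$f_{Z(\lambda,\mu)}(\xi-a)+|\xi|+|\xi-b'|$. So dominance of symbols does not
depend on the choice of $N$.

Let $c=(m-1)a+b'$, and let $U$ be the multiset of the $2m$ numbers $ia$ and
$ia+b'$, where $0\leq i<m$. The next lemma is Lusztig's description of
conjugate symbols; compare \cite[22.8, 22.18]{Lusztig03}.

\begin{lem} \label{lem-compl} The entries of $Z(\lambda,\mu)$, together with
the numbers $c-z$ where $z$ runs over the entries of
$Z(\overline{\mu},\overline{\lambda})$, make up the multiset $U$.
\end{lem}

\begin{proof} By \cite[I.1.7]{Mac}, if the diagram of a partition $\nu$ has
at most $p$ rows and at most $q$ columns, then the numbers $\nu_i+p-i$
($1\leq i\leq p$) and $p-1+j-\overline{\nu}_j$ ($1\leq j\leq q$) are
$0,1,\ldots,p+q-1$ in some order. Now
\begin{align*}
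c-(\overline{\lambda}_j+N-j)a&=(N+r-1+j-\overline{\lambda}_j)a+b',\\
c-\bigl((\overline{\mu}_i+N+r-i)a+b'\bigr)&=(N-1+i-\overline{\mu}_i)a.
\end{align*}
So the choice $(\nu,p,q)=(\lambda,N+r,N)$ accounts for the elements $ia+b'$
of $U$, and the choice $(\nu,p,q)=(\mu,N,N+r)$ accounts for the elements $ia$.
\end{proof}

\begin{prop}[Cf.\ \protect{\cite[Prop.~3.12]{GI}}] \label{prop-conj}
For bipartitions of the same size,
\[ Z(\lambda,\mu)\dom Z(\lambda',\mu')\qquad\Leftrightarrow\qquad
Z(\overline{\mu}',\overline{\lambda}')\dom
Z(\overline{\mu},\overline{\lambda}).\]
\end{prop}

\begin{proof} Lemma~\ref{lem-compl} gives
\[ f_{Z(\lambda,\mu)}(\xi)+f_{Z(\overline{\mu},\overline{\lambda})}(c-\xi)
=f_U(\xi),\]
and the right hand side is independent of $(\lambda,\mu)$. Now apply
Lemma~\ref{lem-hlp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relation $\preceq_L$ and dominance in type $B_n$}
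\label{sec-main}

We turn to induction. Part (a) of the following lemma is classical. The case
$\nu=(1^l)$ of part (b) is \cite[Lemma~7.9]{GI}.

\begin{lem} \label{lem-key} In the situations of {\rm (A)} and {\rm (B)},
respectively, we have:
\begin{itemize}
\item[(a)] If $E^\sigma\boxtimes E^\tau\uparrow E^\nu$, then
$\nu\dom\sigma+\tau$.
\item[(b)] If $E^{(\alpha,\beta)}\boxtimes E^\nu\uparrow E^{(\lambda,\mu)}$,
then $Z(\lambda,\mu)\dom Z(\alpha,\beta)+a\nu$.
\end{itemize}
\end{lem}

\begin{proof} The total degree of $\sch_\nu$ in any $d$ of its variables is
$\Sigma_d(\nu)$. Indeed, $\sch_\nu$ is symmetric, the entries $\leq d$ of a
semistandard tableau lie in its first $d$ rows, and there is a tableau of
shape $\nu$ in which they fill these rows. Moreover, Schur polynomials have
non-negative coefficients, so no cancellation occurs in the expansions in (A)
and (B). Taking degrees in $d$ variables in (A) gives (a).

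For (b), let $x$ consist of $N+r$ variables and $y$ of $N$ variables, and fix
$d\leq m$. As $d$ largest entries of the symbol of $(\lambda,\mu)$ we can
take the first $p$ entries of its first row and the first $q$ entries of its
second row, for some $p,q$ with $p+q=d$. Taking degrees in
$x_1,\ldots,x_p,y_1,\ldots,y_q$ in (B) gives
\[ \Sigma_p(\lambda)+\Sigma_q(\mu)\leq
\Sigma_p(\alpha)+\Sigma_q(\beta)+\Sigma_d(\nu).\]
Hence $\Sigma_d(Z(\lambda,\mu))$ exceeds the sum of the entries in the same
$d$ positions of the symbol of $(\alpha,\beta)$ by at most $a\Sigma_d(\nu)$.
That sum is at most $\Sigma_d(Z(\alpha,\beta))$. Finally,
$|Z(\lambda,\mu)|=|Z(\alpha,\beta)|+a|\nu|$.
\end{proof}

\begin{exmp} Let $n=N=2$, $a=2$, $b=3$ and $(\alpha,\beta)=(\varnothing,1)$,
$\nu=(1)$. Then $Z(\alpha,\beta)+a\nu=(7,4,3,1,0)$. The constituents of the
induced representation are labelled by $(1,1)$, $(\varnothing,2)$,
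$(\varnothing,11)$. Their sorted symbols are $(7,4,3,1,0)$, $(6,5,3,1,0)$,
$(5,4,3,2,1)$.
\end{exmp}

A subset $J\subseteq S$ cuts $\{0,1,\ldots,n\}$ into intervals, called
{\em $J$-blocks}: the numbers $i$ and $i+1$ lie in the same block precisely
when $s_i\in J$. The group $W_J$ is a direct product with one factor for each
block. This factor is $W_k$ for the initial block $\{0,\ldots,k\}$, and
$\fS_l$ for any other block of size $l$; here $W_0=\fS_1=\{1\}$.

\begin{defn} \label{def-ZB} Let $E\in\Irr(W_J)$ and let $B$ be a $J$-block.
According to the factor of $E$ which belongs to $B$, we put
\[ Z_B(E)=\begin{cases} Z(\lambda,\mu) &
\mbox{if $0\in B$ and the factor is $E^{(\lambda,\mu)}$},\\
a\nu & \mbox{if $0\notin B$ and the factor is $E^\nu$}.\end{cases}\]
If $B$ is a union of $J$-blocks, then $Z_B(E)$ is the sum of the $Z_C(E)$
over the $J$-blocks $C\subseteq B$. For $E,E'\in\Irr(W_J)$ we write
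$E\dom E'$ if $Z_B(E)\dom Z_B(E')$ for each $J$-block $B$. Finally, we set
\[ \ta_E=\sum_{\text{$J$-blocks $B$}} n\bigl(Z_B(E)\bigr)
-n\bigl(Z(\varnothing,\varnothing)\bigr).\]
\end{defn}

Conjugation reverses dominance, both for partitions \cite[I.1.11]{Mac} and
for symbols (Proposition~\ref{prop-conj}). So \eqref{eq-sign} gives
\begin{equation} \label{eq-rev}
E\dom E'\qquad\Leftrightarrow\qquad E'\otimes\sgn\dom E\otimes\sgn.
\end{equation}

\begin{lem} \label{lem-ind} Let $I\subseteq J$, $M\in\Irr(W_I)$ and
$E\in\Irr(W_J)$ with $M\uparrow E$. Then $Z_B(E)\dom Z_B(M)$ for each
$J$-block $B$. Furthermore, $\ta_M\leq\ta_E$, with equality if and only if
$Z_B(E)=Z_B(M)$ for each $J$-block $B$.
\end{lem}

\begin{proof} Pass from $I$ to $J$ by adding one generator at a time. By
transitivity of induction, there is a corresponding chain of irreducible
representations $M=M_0\uparrow M_1\uparrow\cdots\uparrow M_h=E$. Each step
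merges two neighbouring blocks, to which Lemma~\ref{lem-key} applies, and
leaves the other factors unchanged. Hence $Z_B(M_{i+1})\dom Z_B(M_i)$ for all
$i$, which proves the first claim. By additivity, $\ta_E-\ta_M$ is the sum of
the differences $n(Z_B(E))-n(Z_B(M))$ over the $J$-blocks $B$. So the second
claim follows from \eqref{eq-strict}.
\end{proof}

\begin{prop}[Lusztig \protect{\cite[22.4, 22.14]{Lusztig03}}] \label{prop-a}
We have $\ba_E=\ta_E$ for all $J\subseteq S$ and all $E\in\Irr(W_J)$.
\end{prop}

This combines Lusztig's formulae for types $A$ and $B$ with the additivity of
$\ba$ over direct factors. A direct proof from Definition~\ref{def-a}, which
includes the case $b=0$, is given in Section~\ref{sec-afun}.

\begin{thm} \label{thm-main} Let $a>0$, $b\geq 0$ and $J\subseteq S$. If
$E,E'\in\Irr(W_J)$ and $E\preceq_L E'$, then $E\dom E'$. In particular, for
$J=S$,
\[ E^{(\lambda,\mu)}\preceq_L E^{(\lambda',\mu')}\qquad\Rightarrow\qquad
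Z(\lambda,\mu)\dom Z(\lambda',\mu').\]
\end{thm}

\begin{proof} We use induction on $|J|$, the case $J=\varnothing$ being
trivial. Since $\dom$ is a pre-order, we may suppose that $(E,E')$ is an
elementary step. Let $I,M,M'$ be as in Definition~\ref{def-order}. Then
$M\dom M'$ by induction. In case (I), each $J$-block $B$ satisfies
\[ Z_B(E)\dom Z_B(M)\dom Z_B(M')=Z_B(E').\]
The first relation is Lemma~\ref{lem-ind}. The second is obtained by adding
the relations for the $I$-blocks contained in $B$. The third is the equality
case of Lemma~\ref{lem-ind}, which applies because $\ta_{M'}=\ta_{E'}$ by
Proposition~\ref{prop-a}. Thus $E\dom E'$. In case (II), the same argument
gives $E'\otimes\sgn\dom E\otimes\sgn$, and we conclude by \eqref{eq-rev}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop-a}} \label{sec-afun}

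We check that $\ta$ satisfies the recursion in Definition~\ref{def-a}. This
way of identifying the $\ba$-function is in the spirit of
\cite[\S 6.5]{gepf}, and Lemma~\ref{lem-cusp} is a version of the familiar
reduction step for symbols; compare \cite[Chap.~22]{Lusztig03}.

\begin{lem} \label{lem-omega} We have
$\ta_{E\otimes\sgn}-\ta_E=\omega_L(E)$ for all $E\in\Irr(W_J)$.
\end{lem}

\begin{proof} Both sides are sums over the blocks, so we consider one factor
at a time. The central characters on reflections are well known (see
\cite[\S 6.2]{gepf}). Summing over the boxes $(i,j)$ of the diagrams, we have
\begin{align*}
\omega_L(E^\nu)&=\sum_{(i,j)\in\nu}(j-i)a
=n(a\overline{\nu})-n(a\nu),\\
\omega_L(E^{(\lambda,\mu)})&=\sum_{(i,j)\in\lambda}\bigl(2(j-i)a+b\bigr)
+\sum_{(i,j)\in\mu}\bigl(2(j-i)a-b\bigr).
\end{align*}
The first formula settles the factors of type $A$. For the remaining factor,
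put $Z=Z(\lambda,\mu)$, $\overline{Z}=Z(\overline{\mu},\overline{\lambda})$
and $\Delta=n(\overline{Z})-n(Z)$. As $\Delta=0$ for the empty bipartition,
it suffices to see how $\Delta$ changes when a box is added.

Let $Y$ be the complement of $Z$ in $U$. The number $n(Z)$ is the sum of the
minima of all pairs of entries of $Z$. By Lemma~\ref{lem-compl},
$n(\overline{Z})$ is a constant minus the sum of the maxima of all pairs of
entries of $Y$. Adding a box replaces an entry $z$ of $Z$ by $z+a$, and an
entry $z+a$ of $Y$ by $z$. Let
\[ \varphi(u)=\min(z+a,u)-\min(z,u)=a+\min(z,u-a)-\min(z,u).\]
Then $n(Z)$ grows by the sum of $\varphi(u)$ over the other $m-1$ entries of
$Z$, and $n(\overline{Z})$ grows by the sum of $a-\varphi(u)$ over the other
$m-1$ entries of $Y$. Since $\varphi(z)=0$ and $\varphi(z+a)=a$, the increase
of $\Delta$ is $ma-\sum_{u\in U}\varphi(u)$. We have $0\leq z\leq c-a<(m-1)a$,
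so for $e\in\{0,b'\}$ the sum $\sum_{0\leq i<m}\varphi(ia+e)$ telescopes to
$(m-1)a+e-z$. Hence $\Delta$ increases by
\[ 2z-(m-2)a-b'.\]
For a box $(i,j)$ added to $\lambda$, we have $z=(j-1+N+r-i)a+b'$, and the
increase is $2(j-i)a+b$. For a box $(i,j)$ added to $\mu$, we have
$z=(j-1+N-i)a$, and the increase is $2(j-i)a-b$.
\end{proof}

\begin{lem} \label{lem-cusp} Let $J\neq\varnothing$ and $E\in\Irr(W_J)$. Then
there are $F\in\{E,E\otimes\sgn\}$, $I\subsetneqq J$ and $M\in\Irr(W_I)$ with
$M\uparrow F$ and $\ta_M=\ta_F$.
\end{lem}

\begin{proof} We split one block of size at least $2$ and leave the others
alone. Suppose first that the corresponding factor of $E$ is $E^\nu$, so that
$|\nu|\geq 2$. After tensoring with $\sgn$ if necessary, $\nu$ has at least
two columns. Then $\nu=\sigma+(1^l)$ with $\sigma\neq\varnothing$ and
$l\geq 1$, and $E^\sigma\boxtimes E^{(1^l)}\uparrow E^\nu$ by Pieri's rule.
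The equality case of Lemma~\ref{lem-ind} gives the claim.

Now let the factor be $E^{(\lambda,\mu)}$, so that $|\lambda|+|\mu|\geq 1$.
List $U$ as $u_0\leq\ldots\leq u_{2m-1}$, where $u_{2i}=ia$ and
$u_{2i+1}=ia+b'$. Encode $(\lambda,\mu)$ by the word $w_0\cdots w_{2m-1}$
which has the letter $1$ in the positions $2(\lambda_i+N+r-i)+1$ and
$2(\mu_j+N-j)$, and the letter $0$ elsewhere. The entries of $Z(\lambda,\mu)$
are the $u_p$ with $w_p=1$. By the proof of Lemma~\ref{lem-compl}, the word
of $(\overline{\mu},\overline{\lambda})$ is obtained by reading backwards and
exchanging $0$ and $1$.

Removing a box from $(\lambda,\mu)$ moves a letter $1$ two places to the
left, onto a letter $0$. So the word contains $001$ or $011$ in consecutive
positions. After tensoring with $\sgn$ if necessary, it contains $001$, say
in the positions $p-2,p-1,p$. Let $l\geq 1$ be the number of letters $1$ in
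positions $\geq p$, and move each of them two places to the left. This
preserves the parities of the positions of the letters $1$, and also their
order. The result is therefore the word of a bipartition $(\alpha,\beta)$
such that
\[ Z(\lambda,\mu)=Z(\alpha,\beta)+a\,(1^l),\]
and $(\lambda,\mu)$ arises from $(\alpha,\beta)$ by adding $l$ boxes, no two
in the same row of the same diagram. By (B) and Pieri's rule,
$E^{(\alpha,\beta)}\boxtimes E^{(1^l)}\uparrow E^{(\lambda,\mu)}$. Again the
equality case of Lemma~\ref{lem-ind} gives the claim.
\end{proof}

Proposition~\ref{prop-a} now follows by induction on $|J|$. If
$J=\varnothing$, then $\ta_E=0=\ba_E$. Otherwise, the inductive hypothesis
and Lemmas~\ref{lem-ind} and \ref{lem-omega} give
\[ \ba_E'\leq\ta_E\qquad\mbox{and}\qquad
\ba_{E\otimes\sgn}'-\omega_L(E)\leq\ta_{E\otimes\sgn}-\omega_L(E)=\ta_E.\]
By Lemma~\ref{lem-cusp}, at least one of these two inequalities is an
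equality. Thus $\ba_E=\ta_E$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks} \label{sec-end}

Theorem~\ref{thm-main} implies the type $B_n$ case of
\cite[Theorem~9.1 and Cor.~9.2]{GI}. The deduction in \cite{GI} uses
Lusztig's classification of the families. This can be avoided by arguing as
Geck does for equal parameters in \cite[Prop.~4.4]{klord}.

\begin{cor} \label{cor-mon} Let $E,E'\in\Irr(W_J)$ with $E\preceq_L E'$. Then
$\ba_{E'}\leq\ba_E$, and equality holds if and only if $E,E'$ lie in the same
family. Consequently, the families are the equivalence classes of the
pre-order $\preceq_L$.
\end{cor}

\begin{proof} The inequality follows from Theorem~\ref{thm-main},
Proposition~\ref{prop-a} and \eqref{eq-strict}. Comparing
Definitions~\ref{def-order} and \ref{def-fam}, we see by induction that two
members of a family are related by $\preceq_L$ in both directions. So their
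$\ba$-invariants agree.

Conversely, let $\ba_E=\ba_{E'}$; we use induction on $|J|$. By the
inequality, $\ba$ is constant along any chain of elementary steps from $E$ to
$E'$, so we may suppose that $(E,E')$ is itself such a step. By
\eqref{eq-strict}, we have $Z_B(E)=Z_B(E')$ for all blocks $B$. By
\eqref{eq-rev}, the same holds after tensoring with $\sgn$, whence
$\ba_{E\otimes\sgn}=\ba_{E'\otimes\sgn}$. Since tensoring with $\sgn$
permutes the families, it is enough to treat case (I). There
\[ \ba_E\geq\ba_M\geq\ba_{M'}=\ba_{E'}=\ba_E.\]
Hence $M\rightsquigarrow_L E$, and $M,M'$ lie in one family by induction.
So $E,E'$ lie in one family.
\end{proof}

\begin{rem} \label{rem-zero} The corollary also holds for $a=0$. In that case
$\ba_E=b|\mu|$, where $E^{(\lambda,\mu)}$ is the factor of $E$ on the initial
block; see \cite[Example~1.3.9]{GeNico}. So $\ba_E+\ba_{E\otimes\sgn}$ depends
only on $J$. The inequality now follows by induction on $|J|$: a step of type
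(I) gives $\ba_E\geq\ba_M\geq\ba_{M'}=\ba_{E'}$, and a step of type (II)
gives $\ba_{E'\otimes\sgn}\geq\ba_{E\otimes\sgn}$, which is equivalent to
$\ba_E\geq\ba_{E'}$. The equality case is then handled as above.
\end{rem}

\begin{rem} In \cite[Theorem~9.1]{GI}, the statement of
Corollary~\ref{cor-mon} is obtained for every finite Coxeter group, by
reducing to the irreducible types and quoting earlier work, chiefly
\cite{klord}, for the types other than $B_n$. Corollary~\ref{cor-mon} and
Remark~\ref{rem-zero} supply all that this deduction requires in type $B_n$.
We have nothing to add concerning the other types.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
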